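\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\cp}{{\mathrm{cap}}}
\newcommand{\nk}{{\mathrm{neck}}}
\DeclareMathOperator{\supp}{supp}

\title[Clamped plates without nodal lines]{High-frequency clamped plate eigenfunctions without nodal lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the nodal void of a high-frequency clamped plate eigenfunction can be the whole plate. For every large $k$, the unit disk, or any smoothly bounded convex planar domain, can be deformed within distance $O(1/k)$ of its boundary into an analytic Jordan domain with a strictly positive eigenfunction of frequency $k$. The deformations are uniformly bi-Lipschitz and tend to the identity in $C^{0,\alpha}$ for every $\alpha<1$. This is impossible with deformations of size $o(1/k)$, or with deformations that are small in $C^1$.
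\end{abstract}

\maketitle

\section{Introduction}

The vibrations of a thin plate $D\subset\R^2$ with a clamped edge are described by the eigenvalue problem
\begin{equation}\label{eq:plate}
\Delta^2u=\lambda^2u\quad\text{in }D,\qquad u=\partial_nu=0\quad\text{on }\partial D.
\end{equation}
We call $k=\sqrt\lambda$ the frequency of $u$. This paper concerns the zeros of $u$ when $k$ is large.

For a membrane, that is, for the Dirichlet Laplacian, only the first eigenfunction has a fixed sign, and an eigenfunction of frequency $k$ vanishes somewhere in every disk of radius $C/k$ inside the domain. At low frequency, plates are known to behave differently. The first eigenfunction of an annulus with a small hole changes sign \cite{CDS}, and \cite{Sweers} surveys further examples. At high frequency, several recent results bring the two problems together. Kuperman, Lin and Mangoubi \cite{KLM} show that plate eigenfunctions on a fixed smooth domain are close in $L^2$ to solutions of the Helmholtz equation, and Liu, Tian and Yang \cite{LTY} bound their nodal measure by $Ck$.

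Nevertheless, Enciso and Greilhuber \cite{EG} discovered that plates can have macroscopic \emph{nodal voids}. They construct domains converging smoothly to the unit disk, with eigenfunctions of frequency tending to infinity that are positive on a disk of radius $r_\infty-o(1)$, where $r_\infty=0.44367\dots$ They also prove that $r_\infty$ is the optimal radius of a centered void for deformations that are small in $C^3$.

One may then ask how large a void can be when smallness is measured in a weaker norm. We show that there is no restriction: the nodal set can be empty.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a smoothly bounded convex domain. There is $C>0$ such that for every real $k\ge C$ there is a domain $D_k$, bounded by a real-analytic Jordan curve, with the following properties.
\begin{enumerate}
\item Problem \eqref{eq:plate} on $D_k$ has an eigenfunction of frequency $k$ that is positive at every point of $D_k$.
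\item $D_k=\Phi_k(\Omega)$ for a smooth diffeomorphism $\Phi_k$ of $\R^2$ which is the identity outside the $C/k$-neighborhood of $\partial\Omega$ and satisfies
\[
\|\Phi_k-\mathrm{id}\|_\infty\le C/k,\qquad \|D\Phi_k\|_\infty+\|D\Phi_k^{-1}\|_\infty\le C.
\]
\end{enumerate}
\end{theorem}

For the unit disk, the void therefore contains a disk of radius $1-C/k$. By interpolation, $\Phi_k\to\mathrm{id}$ in $C^{0,\alpha}$ for all $\alpha<1$. This convergence is weaker than that in \cite{EG}, but it cannot be improved to $C^1$. The size $1/k$ of the deformation is optimal as well.

\begin{theorem}\label{thm:sharp}
For every smoothly bounded domain $\Omega\subset\R^2$ there is $\varepsilon>0$ with the following property. Let $\Phi$ be a smooth diffeomorphism of $\R^2$, and let $u$ be a real clamped plate eigenfunction on $\Phi(\Omega)$ of frequency $k>1/\varepsilon$. If $\|\Phi-\mathrm{id}\|_\infty\le\varepsilon/k$ or $\|D\Phi-I\|_\infty\le\varepsilon$, then $u$ changes sign.
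\end{theorem}

The domain in Theorem~\ref{thm:main} has to depend on $k$, since two positive functions cannot be orthogonal. The construction also gives examples in every dimension.

\begin{theorem}\label{thm:dim}
Let $d\ge3$, and let $\Omega$ be as in Theorem~\ref{thm:main}, with closure in $(0,\infty)\times\R$. For all large $k$ there is an analytic Jordan domain $D_k$ satisfying \textup{(2)} such that the solid of revolution $\{(X,y)\in\R^{d-1}\times\R:(|X|,y)\in D_k\}$ has a positive clamped eigenfunction of frequency $k$.
\end{theorem}

We do not know whether the convexity of $\Omega$ can be dropped, and our constants are not explicit.

From \cite{EG} we take the idea that a void appears where the non-oscillatory component of $u$ dominates the oscillatory one. Instead of perturbing an eigenfunction of the disk, we prescribe the oscillatory component and obtain the domain from an obstacle problem. Free boundary methods have been used for the related question of non-scattering domains in \cite{CV,SS,KLSS}.

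Section~\ref{sec:ideas} explains the construction. Sections~\ref{sec:obstacle}--\ref{sec:model} build a periodic model of the boundary of $D_k$, which Section~\ref{sec:conclusion} wraps around $\Omega$. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, and Theorem~\ref{thm:dim} in Appendix~\ref{sec:dim}.

\section{Proof of Theorem 1: Main ideas}\label{sec:ideas}

We rescale so that the frequency is $1$, and write $z=(x,y)$. A \emph{Helmholtz solution} is a real function $v$ with $\Delta v+v=0$.

\subsection{Reduction to an obstacle problem}
Given a function $f$, consider the problem
\begin{equation}\label{eq:OP}
u\ge0,\qquad \Delta u-u=2f\one_{\{u>0\}},\qquad f\ge0\ \text{ a.e.\ on }\{u=0\}.
\end{equation}
Its solutions are $C^1$, so $u=|\nabla u|=0$ on the free boundary $\partial\{u>0\}$. Suppose that $D=\{u>0\}$ is smoothly bounded, and that $f$ agrees with a Helmholtz solution $v$ near $\overline D$. Then $(\Delta+1)(\Delta-1)u=0$ in $D$, so $u$ is a positive eigenfunction.

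As in \cite{EG}, we write $u=w-v$. Wherever $f=v$, we have
\begin{equation}\label{eq:w}
(\Delta-1)w=-2v\one_{\{u=0\}}\le0 .
\end{equation}
In a convex region, this prevents $w$ from decaying inwards at an exponential rate greater than $1$. If $v$ decays at a rate $\mu>1$, then $u>0$ deep inside. The difficulty is to find such a $v$ for which the zero set of $u$ closes up into a boundary and leaves no islands.

\subsection{The borderline solution}
For $0\le\kappa\le1$, put
\[
V_\kappa=-e^{\kappa y}\cos(\beta x),\qquad \beta=\beta(\kappa)=\sqrt{1+\kappa^2}.
\]
At the critical rate $\kappa=1$ we use the notation
\[
p=\pi\sqrt2,\qquad c=c(x)=\cos(x/\sqrt2),\qquad V=V_1=e^y(1-2c^2),\qquad u_*=2e^yc^2 .
\]
The function $u_*=e^y-V$ solves \eqref{eq:OP} with $f=V$. Its zero lines divide the plane into vertical tubes of width $p$. We will close these tubes at the top, and let them merge into a half-plane at the bottom.

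\subsection{Overview of the remaining proof}
To close a tube, we need more room than $p$. We first pass each tube through a \emph{neck}, which lowers its growth rate and makes it slightly narrower. Pushing many narrowed tubes together frees enough room to widen one of them and end it with a \emph{cap}. All tubes are ended in turn in this way. A Runge argument produces a single periodic Helmholtz solution that performs all these operations and is asymptotic to $V$ as $y\to-\infty$.

We then shorten the period slightly, which raises the decay rate of $v$ above $1$. The walls between the tubes now end at a finite depth, and a monotonicity argument shows that each ends in one smooth tip. The result is a periodic, comb-shaped free boundary. It is stable under perturbation, so it survives being bent around the large domain $k\Omega$.

\section{Estimates for the obstacle problem}\label{sec:obstacle}

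We consider measurable data with $|f|\le Ce^{\kappa|z|}$ for some $\kappa<1$. Functions of this growth obey the maximum principle for $\Delta-1$ on every open set, by comparison with the Bessel function $I_0(|z|)$. By the standard theory \cite{KS} and exhaustion, \eqref{eq:OP} has a unique solution $u=\U[f]$ on $\R^2$ with this growth. It satisfies local $W^{2,r}$ estimates for every $r<\infty$.

A \emph{barrier} is a function $\bar u\ge0$ in $W^{2,2}_{\mathrm{loc}}$ with $\Delta\bar u-\bar u\le2f$. The maximum principle gives $u\le\bar u$, and for this the inequality is needed only on $\{u>0\}$. Since $\U[f']+2(1-\Delta)^{-1}|f-f'|$ is a barrier for $f$,
\begin{equation}\label{eq:cont}
|\U[f]-\U[f']|\le2(1-\Delta)^{-1}|f-f'|.
\end{equation}
Thus, if $f_i\to f$ a.e.\ under a common growth bound, then $\U[f_i]\to\U[f]$ in $C^1_{\mathrm{loc}}$.

We use the following theorem of Caffarelli \cite{Caf} and Kinderlehrer--Nirenberg \cite{KN}. Let $u\ge0$ solve $\Delta u=F(z,u)\one_{\{u>0\}}$ near a free boundary point $z_0$, with $F$ analytic and $F(z_0,0)>0$. If $\{u=0\}$ has positive density at $z_0$, then near $z_0$ the set $\{u>0\}$ is one side of an analytic arc, and $u$ is smooth up to this arc. We call such a point \emph{regular}.

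The next two lemmas are forms of the classical directional monotonicity argument; see \cite[Chapter 4]{PSU}.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item Let $\zeta$ be continuous on a disk $B_{2r}$, with $\Delta\zeta\ge\sigma>0$ on $\{\zeta>0\}$. If $\|\zeta_+\|_{L^2(B_{2r})}\le\sigma r^3/20$, then $\zeta\le0$ on $B_r$.
\item Let $u$ solve \eqref{eq:OP}, with $f$ analytic and positive near a free boundary point $z_0$. Let $\zeta=\partial_eu+bu$, with $e$ a unit vector and $b$ smooth. Suppose that near $z_0$ we have $\zeta\le0$, and $\Delta\zeta\ge\sigma>0$ on $\{u>0\}$. Then $z_0$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\zeta(z_1)>0$ with $z_1\in B_r$. The maximum principle for $\zeta-\sigma|z-z_1|^2/4$ on $\{\zeta>0\}\cap B_{r/2}(z_1)$ gives $z_2\in\partial B_{r/2}(z_1)$ with $\zeta(z_2)>\sigma r^2/16$. This contradicts the mean value inequality for the subharmonic function $\zeta_+$ on $B_{r/2}(z_2)$.

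(2) By (1), $\zeta+\eta\,\partial_{e^\perp}u\le0$ on a fixed neighborhood of $z_0$ for all small $|\eta|$. Integrating along rays shows that $u$ vanishes on a sector with vertex $z_0$.
\end{proof}

\begin{lemma}\label{lem:stab}
Near a point $z_0$, let $u_i$ solve \eqref{eq:OP} with data $f_i$. Suppose that $u_i\to u$ in $C^1$ and that $f_i\ge\sigma>0$ on $\supp u_i$.
\begin{enumerate}
\item If $u=0$ near $z_0$, then $u_i=0$ on a fixed neighborhood of $z_0$ for large $i$.
\item Suppose that $z_0$ is a regular point for $u$, that $f_i$ is analytic near $\supp u_i$, and that $|\nabla f_i|\le C$ on $\supp u_i$. Then near $z_0$ the free boundaries of $u_i$ are, for large $i$, regular graphs converging in $C^1$ to that of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:M}(1) to $u_i$.

For (2), let $n$ be the outer normal of $\{u>0\}$ at $z_0$, fix $\eta>0$, and consider unit vectors $e$ with $e\cdot n\ge\eta$. With $K=(C+1)/\sigma$, the function $\zeta_i=\partial_eu_i+Ku_i$ satisfies $\Delta\zeta_i\ge2$ where it is positive. Since $u$ vanishes to exactly second order on its free boundary, $\partial_eu+Ku\le0$ near $z_0$. Lemma~\ref{lem:M}(1) now gives $\zeta_i\le0$ on a fixed neighborhood, for large $i$ and all such $e$. Hence $\{u_i=0\}$ is locally an epigraph with Lipschitz constant $O(\eta)$, and its boundary points are regular. The graphs converge uniformly by (1). They converge in $C^1$ because $\eta$ is arbitrary and the argument applies at every nearby boundary point.
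\end{proof}

Our data will have the following form. Let $v$ be a Helmholtz solution near a closed set $E$ whose boundary has measure zero. Put $f=v$ on $E$, and let $f$ equal a positive continuous \emph{weight} elsewhere. We call the pair $(v,E)$ \emph{regular} if $u=\U[f]$ satisfies
\[
\supp u\subset\operatorname{int}E,\qquad v>0\ \text{ on }E\cap\{u=0\},
\]
and all its free boundary points are regular. By uniqueness, $u$ is then unchanged if we alter the weight or shrink $E$ to a smaller neighborhood of $\supp u$.

We refer to the following consequence of \eqref{eq:cont} and Lemma~\ref{lem:stab} as \emph{stability}. Let $(v,E)$ be regular. Suppose that compact subsets of the interior, respectively exterior, of $E$ eventually lie in the interior, respectively exterior, of $E_i$. Suppose also that $v_i-v\to0$ locally in $C^1$ on $E_i$, that the weights converge locally uniformly to a positive weight, and that the data have a common growth bound. Then on any compact set the pairs $(v_i,E_i)$ are eventually regular, and their free boundaries converge in $C^1$.

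\begin{lemma}\label{lem:even}
Let $E=\{|x|\le\rho(y)\}$ with $\rho$ positive and continuous, and let $f$ be as above and even in $x$. Suppose that $\supp u\subset\operatorname{int}E$, that $v>0$ on $\partial E$, and that $v_x>0$ on $\supp u\cap\{x>0\}$. Then $v>0$ on $E\cap\{u=0\}$, $u_x\le0$ for $x>0$, and all free boundary points off the $y$-axis are regular.
\end{lemma}

\begin{proof}
By \eqref{eq:w}, $w>0$ on $E$, which is the first claim. On $\{u>0,\ x>0\}$ we have $(\Delta-1)u_x=2v_x>0$, and $u_x$ vanishes on the boundary of this set. Hence $u_x\le0$, and Lemma~\ref{lem:M}(2) applies.
\end{proof}

\section{Tubes, caps and necks}\label{sec:blocks}

\subsection{Slowly varying Helmholtz solutions}
Let $a_0,a_1$ be entire functions, real on $\R$. The Helmholtz solution with Cauchy data $(a_0,a_1)$ on the $y$-axis is
\[
v(x,y)=\sum_{j\ge0}(-1)^j(1+\partial_y^2)^j\Big(\frac{x^{2j}}{(2j)!}a_0(y)+\frac{x^{2j+1}}{(2j+1)!}a_1(y)\Big).
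\]
Write $\|a\|_y$ for the supremum of $|a|$ on the complex disk of radius $20$ about $y$. Cauchy's estimates give $|(1+\partial_y^2)^ja(y)|\le C(2j)!\,20^{-2j}\|a\|_y$. Consequently,
\begin{equation}\label{eq:cauchy}
|v|+|\nabla v|+|\nabla^2v|\le C(\|a_0\|_y+\|a_1\|_y)\qquad\text{for }|x|\le10 .
\end{equation}
All estimates deduced from \eqref{eq:cauchy} are understood on this strip, and with two derivatives.

If $F$ is smooth on $\R$ and constant near $\pm\infty$, define the entire function
\[
[F]_T(y)=\pi^{-1/2}\int_\R F(s/T)e^{-(y-s)^2}\,ds .
\]
Then $\|[F]_T-F(y/T)\|_y=O(1/T)$. If $F$ is constant on $(-\infty,s_0]$, then
\[
\|[F]_T-F(s_0)\|_y\le Ce^{-(s_0T-y)^2/2}\qquad\text{for }y\le s_0T,
\]
and similarly at $+\infty$.

\subsection{Tubes}

\begin{lemma}\label{lem:tube}
For $0\le\kappa<1$, the pair $(V_\kappa,\{|x|\le\pi\})$ is regular, and its solution is positive exactly on a strip $|x|<\ell_\kappa$.
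\end{lemma}

\begin{proof}
Use the weight $e^{\kappa y}$. By uniqueness, $e^{-\kappa y}u$ does not depend on $y$. Let $\bar u=e^{\kappa y}(1+\cos\beta x)$ for $|x|<\pi/\beta$, and $\bar u=0$ elsewhere. Where it is positive, $\Delta\bar u-\bar u=2V_\kappa-(1-\kappa^2)e^{\kappa y}$. Thus $\bar u$ and its small horizontal translates are barriers, and $\supp u\subset\{|x|<\pi/\beta\}$. Lemma~\ref{lem:even} applies. Finally, $u>0$ on the axis because $V_\kappa<0$ there.
\end{proof}

\subsection{Caps}

\begin{lemma}\label{lem:cap}
There is a regular pair $(v_\cp,\{|x|\le\rho_\cp(y),\ y\le0\})$ with the following properties. The function $\rho_\cp$ is continuous, at most $4\pi/3$, and equal to $\pi$ for $y\ll0$. We have $v_\cp-V_0=O(e^{-y^2/4})$ on $|x|\le10$, $y\le0$. The solution is positive exactly on a set $\{|x|<X(y),\ y<y_\cp\}$, with $X>0$.
\end{lemma}

\begin{proof}
We deform $V_0$ slowly into a hexagonal pattern. For $b\in[0,1]$, put $B=-b\cos(\sqrt3y/2)$ and
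\[
H_b=-\cos x+2B\cos(x/2),\qquad \Psi_b=2\big(\cos(x/2)-B/2\big)^2=1+B^2/2-H_b .
\]
Then $H_b$ is a Helmholtz solution. Since $(B^2/2)''=\frac34(b^2-2B^2)\le\frac34$,
\begin{equation}\label{eq:hex}
\Delta\Psi_b-\Psi_b\le2H_b-\tfrac14 .
\end{equation}
Let $E_b=\{|x|\le2\arccos(B/2)\}$. On $\partial E_b$ we have $\Psi_b=0$ and $H_b\ge1$. Let $u_b$ be the solution for $(H_b,E_b)$ with weight $1$. The barrier $\Psi_b\one_{E_b}$ shows that $u_b$ is supported in $E_b$. By \eqref{eq:hex}, all small translates of $\Psi_b$ then dominate $u_b$. Hence $u_b$ vanishes within a fixed distance of $\partial E_b$.

The function $H_1$ is invariant under rotation by $\pi/3$. Thus $u_1$ is also dominated by the rotated copy of $\Psi_1$ and its small translates. The rotation takes the zero $(\pi,\pi/\sqrt3)$ of $\Psi_1$ to $(0,2\pi/\sqrt3)$. So $u_1$ vanishes near this point of the axis.

Now let $b(s)$ increase smoothly from $0$ to $1$ and be constant near $\pm\infty$. Let $v$ have Cauchy data $(-1-2[b]_T(y)\cos(\sqrt3y/2),0)$, and define $E$ as above with $b=b(y/T)$. Let $u$ be the solution with weight $1$. By \eqref{eq:cauchy}, $v$ is locally within $O(1/T)$ of some $H_b$. Fix $T$ large. By compactness, \eqref{eq:cont} and Lemma~\ref{lem:stab}(1), $u$ vanishes within a distance of $\partial E$ independent of $T$, hence also outside $E$, and it vanishes at some point of the axis. Moreover,
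\[
\partial_xH_b=\sin(x/2)\big(2\cos(x/2)-B\big),
\]
so $x^{-1}\partial_xH_b$ is bounded below away from $\partial E_b$. As $v$ is even, $v_x>0$ on $\supp u\cap\{x>0\}$. Lemma~\ref{lem:even} therefore applies.

For $y\ll0$ we have $v(0,y)<0$, so $u(0,y)>0$. Let $y_\cp$ be the first zero of $u(0,\cdot)$. By monotonicity in $x$, $u$ and $\nabla u$ vanish on the whole line $y=y_\cp$. Also, $v>0$ on $E\cap\{y_\cp\le y\le y_\cp+\varepsilon\}$ for small $\varepsilon$. Thus $u\one_{\{y<y_\cp\}}$ is the solution for $(v,E\cap\{y\le y_\cp+\varepsilon\})$. Its free boundary points on the line $y=y_\cp$ are regular, since its zero set contains a half-plane. A vertical translation finishes the proof.
\end{proof}

\subsection{Necks}
The next lemma connects $V$ to a tube with $\kappa<1$ without ever using the full width $p$.

\begin{lemma}\label{lem:neck}
There are $\kappa_*\in(0,1)$, an entire function $A$ with $0<A\le e^y$ on $\R$, and $C^{1,1}$ functions $m(y),t(y)\in(0,\frac1{10})$ with the following properties. Here $v_\neck$ is the Helmholtz solution with Cauchy data $(-A,0)$.
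\begin{enumerate}
\item $A'/A$ decreases strictly from $1$ to $\kappa_*$. As $y\to+\infty$, $A(y+\cdot)/A(y)$ tends to $e^{\kappa_*(\cdot)}$ locally uniformly on $\mathbb C$. As $y\to-\infty$, $\|A-\exp\|_y=O(e^{5y})$. The function $t$ is increasing and is a multiple of $e^{y/4}$ for $y\ll0$.
\item The function $\bar u=2A(1-m)(c-t)_+^2\one_{\{|x|<p/2\}}$ satisfies
\[
\Delta\bar u-\bar u\le2v_\neck-tA/10\qquad\text{on }\{\bar u>0\}.
\]
On the rest of the strip $|x|\le\pi$ we have $v_\neck\ge A/5$.
\item The pair $(v_\neck,\{|x|\le\pi\})$ is regular. Its solution $u_\neck\le\bar u$ is positive exactly between two smooth graphs over the $y$-axis, and $u_\neck<\bar u$ on $\supp u_\neck$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\eta$ small, then $S$ large, then $\delta$ small. Let $\gamma=[F]_S$, where $F$ decreases from $4$ to $0$. Put
\[
q(y)=\exp\Big(-\int_y^\infty\gamma\Big),\qquad A(y)=\exp\Big(y-\delta\int_{-\infty}^yq\Big),\qquad\kappa_*=1-\delta .
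\]
Define $t$ by $t'/t=\min(\gamma,\frac14)$, with $t=\eta\delta q$ where $\gamma\le\frac14$. Then (1) holds. Since $\gamma'=O(1/S)$,
\begin{equation}\label{eq:tq}
\eta\delta q\le t\le\eta\delta\ \text{ everywhere},\qquad \eta\delta q\le e^{-S/C}t\ \text{ where }\gamma\ge\tfrac12 .
\end{equation}

Write $\mathcal E$ for any error of size $O((\delta+1/S)(\delta q+t))$. For bounded complex $h$,
\[
\frac{A(y+h)}{A(y)}=e^h-\delta q\,\frac{e^{(1+\gamma)h}-e^h}{\gamma}+O\big((\delta+1/S)\delta q\big),
\]
where $q$ and $\gamma$ are evaluated at $y$. Put $\theta=\sqrt2x$ and $\alpha=\sqrt{1+\gamma+\gamma^2/2}$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:lin}
\frac{v_\neck}{A}=-\cos\theta+\delta q\,\frac{\cos\alpha\theta-\cos\theta}{\gamma}+O\big((\delta+1/S)\delta q\big),
\end{equation}
and this may be differentiated twice in $x$. Since $\pi<\sqrt2\pi<3\pi/2$ and $-\cos(\sqrt2\pi)>\frac14$, the last claim of (2) follows.

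Let $L=\partial_y^2+2\partial_y$. We have $c''=-c/2$, $(c')^2=(1-c^2)/2$ and $-\cos\theta=1-2c^2$. On $\{\bar u>0\}$, the defect $R=(2v_\neck-\Delta\bar u+\bar u)/A$ is therefore
\[
R=2\delta q\,\frac{\cos\alpha\theta-\cos\theta}{\gamma}+2\delta(2+\gamma)qc^2+2m(1-2c^2)+2c^2Lm-2tc+4cLt+\mathcal E,
\]
provided that $m,m',m''=O(\delta q+t)$. We take $m=\delta M(\gamma)q+t/12$, where $M$ is smooth and positive on $[0,4]$, and
\[
M(\gamma)=\frac{2+\gamma}{2-2\gamma-\gamma^2}\qquad\text{for }\gamma\le\tfrac12 .
\]
Since $L(Mq)=(2\gamma+\gamma^2)Mq+O(q/S)$, we get $R=\delta qR_1+R_2+\mathcal E$. Here $R_1$ is bounded by an absolute constant, and
\begin{align*}
R_1&=\frac{2(\cos\alpha\theta-\cos\theta)}{\gamma}+2M\qquad\text{if }\gamma\le\tfrac12,\\
R_2&=\frac t6(1-2c^2)-2tc+\Big(\frac{c^2}6+4c\Big)Lt .
\end{align*}

On $[0,\pi]$ we have $\sin s\le4s(\pi-s)/\pi^2$, so $s\sin s\le16\pi/27<1.9$ on $[0,2\pi]$. For $\gamma\le\frac12$ and $|\theta|\le\pi$, it follows that
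\[
\cos\theta-\cos\alpha\theta=\int_1^\alpha\theta\sin(s\theta)\,ds\le1.9\log\alpha\le0.95\,(\gamma+\gamma^2/2).
\]
As $2M\ge2+\gamma$, this gives $R_1\ge\frac1{10}$ for $\gamma\le\frac12$. Where $\gamma>\frac14$ we have $Lt=\frac9{16}t$, so
\[
R_2=t\Big(\frac16+\frac c4-\frac{23}{96}c^2\Big)\ge\frac t6 .
\]
Where $\gamma<\frac14$ we have $|R_2|\le Ct=C\eta\delta q$. Hence, for small $\eta$, $\delta qR_1+R_2\ge t/6$ wherever $\gamma\le\frac12$. Where $\gamma\ge\frac12$, the term $\delta qR_1$ is negligible compared with $t$, by \eqref{eq:tq}. The error $\mathcal E$ is negligible everywhere, for the same reason. Thus $R\ge t/10$, which proves (2).

With the weight $A$, the function $\bar u$ is now a barrier. To apply Lemma~\ref{lem:even}, we check that $\partial_xv_\neck>0$ on $\supp\bar u\cap\{x>0\}$. By \eqref{eq:lin},
\[
\frac{\partial_\theta v_\neck}{A}=\sin\theta+\delta q\,\frac{\sin\theta-\alpha\sin\alpha\theta}{\gamma}+O\big((\delta+1/S)\delta q\big).
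\]
For $\theta>0$ away from $\pi$ this is positive, using evenness near $\theta=0$. For $\theta$ near $\pi$ and $\gamma\le\frac12$, the fraction is bounded below by a positive constant. For $\theta$ near $\pi$ and $\gamma\ge\frac12$, the term $\sin\theta\ge c\ge t$ dominates, by \eqref{eq:tq}.

Since $v_\neck<0$ on the axis, the pair is regular. The sectors in the proof of Lemma~\ref{lem:M}(2) show that the two boundary curves have no horizontal tangents. Finally, $\bar u-u_\neck\ge0$ is a strict supersolution of $\Delta-1$ on $\{u_\neck>0\}$, so it is positive there. At a common zero of $\bar u$ and $u_\neck$ both gradients vanish, so Hopf's lemma excludes such a zero on the free boundary.
\end{proof}

\section{Constructing a periodic model}\label{sec:model}

A \emph{mode of exponent} $\mu$ is a multiple of $e^{\mu y}\cos(\xi x+\vartheta)$, where $\mu=\sqrt{\xi^2-1}>0$. Modes are Helmholtz solutions.

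\begin{proposition}\label{prop:model}
There is a regular pair $(v,E)$, periodic in $x$, with the following properties.
\begin{enumerate}
\item $v$ is a finite sum of periodic modes with exponents greater than $1$. The set $E$ contains a lower half-plane and is bounded above.
\item On the quotient cylinder, $\{u>0\}$ is the region below a single simple closed curve.
\item $w\ge e^y/2$ for $y\ll0$.
\end{enumerate}
\end{proposition}

\subsection{Ending the tubes one at a time}
Define $r(y)\in(0,p/2)$ by $c(r)=t/2$. It decreases to a limit $r_\infty<p/2$. Letting $y\to+\infty$ in $u_\neck\le\bar u$ gives $\ell_{\kappa_*}<r_\infty$. Fix an integer $N>2$ with $p-6/(N-2)>2r_\infty$. We work with $N$ tubes on the cylinder $(\R/Np\Z)\times\R$.

For $j=1,\dots,N$, choose smooth functions $h_j(s)\in[-3,3]$, $\omega_j(s)\in[0,1]$ and $\kappa_j(s)\in[0,\kappa_*]$. They describe the shift, the widening and the growth rate of the $j$th tube. For $s\le1$ they equal $0$, $0$ and $\kappa_*$. They change only as follows, for $i=1,\dots,N$.
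\begin{itemize}
\item On $[i,i+\frac15]$, the shifts $h_{i+l}$ move proportionally from $0$ to $3(N-2l)/(N-2)$. Here $1\le l\le N-1$, and indices are taken modulo $N$.
\item On $[i+\frac15,i+\frac25]$, $\omega_i$ increases to $1$.
\item On $[i+\frac25,i+\frac12]$, $\kappa_i$ decreases to $0$.
\item On $[i+\frac45,i+1]$, the shifts return proportionally to $0$.
\end{itemize}
For large $T$, put $Y_j=(j+\frac35)T$ and
\begin{gather*}
\rho_j(y)=\big(1-\omega_j(y/T)\big)r(y)+\omega_j(y/T)\rho_\cp(y-Y_j),\\
E_j=\{|x-jp-h_j(y/T)|\le\rho_j(y),\ y\le Y_j\}.
\end{gather*}
These sets are disjoint on the cylinder. This follows from $r<p/2$, from the choice of $N$, and from $p+3>4\pi/3+p/2$.

Let $A_j=A\exp\int_{-\infty}^y[\kappa_j-\kappa_*]_T$, so that $0\le A_j'/A_j\le A'/A$. Write $\beta_j=\beta(\kappa_j)$. Let $v_j$ be the sum of the Helmholtz solution with Cauchy data
\[
\big(-A_j[\cos\beta_jh_j]_T,\ -A_j[\beta_j\sin\beta_jh_j]_T\big)
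\]
on the line $x=jp$, and the function $A_j(Y_j)(v_\cp-V_0)(x-jp,y-Y_j)$. By \eqref{eq:cauchy}, for $y\le0$,
\begin{equation}\label{eq:front}
v_j-v_\neck(x-jp,y)=o(1)e^{5y}\ \text{ as }T\to\infty,\qquad v_j-V=O(e^{5y}).
\end{equation}

The following weighted Runge theorem merges the functions $v_j$. Its proof is the usual duality argument of Lax and Malgrange.

\begin{lemma}\label{lem:runge}
For fixed $T$ and any $\eta>0$, there is a finite sum $g$ of $Np$-periodic modes with exponents at least $3$ such that $v=V+g$ satisfies
\[
|v-v_j|+|\nabla(v-v_j)|\le\eta e^{3y}\qquad\text{on }E_j,\quad j=1,\dots,N.
\]
\end{lemma}

\begin{proof}
Choose cutoffs $\chi_j$, equal to $1$ near $E_j$, with disjoint supports that are bounded above. For $y\ll0$ the gaps between the $E_j$ have width comparable to $e^{y/4}$, so we may take the first two derivatives of $\chi_j$ to be $O(e^{-y/2})$. Let $G=\sum\chi_j(v_j-V)$ and $F=(\Delta+1)G$. Then $F$ vanishes near each $E_j$, and $F=O(e^{4y})$.

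A fundamental solution of $\Delta+1$ on the cylinder is
\[
\Gamma=\frac1{Np}\sum_{\xi\in\frac{2\pi}{Np}\Z}e^{i\xi x}\Gamma_\xi(y),\qquad
\Gamma_\xi=\begin{cases}-e^{-\mu|y|}/(2\mu),&\xi^2\ge10,\\ \one_{\{y>0\}}\sinh(\mu y)/\mu,&\xi^2<10,\end{cases}
\]
where $\mu=\sqrt{\xi^2-1}$. Away from its logarithmic singularity, $\Gamma$ and its derivatives are $O(e^{3y})$. We have $G=\Gamma*F$. Indeed, the difference solves the Helmholtz equation. Its Fourier coefficients with $\xi^2\ge10$ are bounded, and the others are $O(e^{3y})$, so all of them vanish.

The part of $F$ in $\{y\le-K\}$ contributes $O(e^{-K}e^{3y})$ to $G$ and $\nabla G$. For large $K$ we may discard it. The remaining part has compact support outside $E'=\bigcup E_j\cup\{y\le-K-1\}$. It therefore suffices to approximate $\Gamma(\cdot-z')$ for $z'\notin E'$, in the norm $\sup_{E'}e^{-3y}(|h|+|\nabla h|)$.

Let $\Lambda$ be a bounded functional that annihilates the periodic modes of exponent at least $3$. The function $z'\mapsto\Lambda(\Gamma(\cdot-z'))$ solves the Helmholtz equation off $E'$, so it is analytic there. By the series for $\Gamma$, it vanishes when $z'$ lies far above $E'$. The complement of $E'$ is connected, because every gap between the tubes leads upwards to infinity. Hence the function vanishes identically, and the Hahn--Banach theorem completes the proof.
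\end{proof}

We apply the lemma with $\eta=e^{-4(N+1)T}$. Regard $E_j$ as a subset of the plane, and let $u_j$ be the solution for $(v,E_j)$ with weight $A_j$.

\begin{lemma}\label{lem:fingers}
For large $T$, each pair $(v,E_j)$ is regular. Its free boundary is a single curve, which for $y\le0$ consists of two graphs over the $y$-axis. After renaming $x-jp$ as $x$, we have $u_j\le\bar u$ for $y\le0$, and
\begin{equation}\label{eq:deficit}
0\le u_*-u_j\le Ce^{6y/5}c\qquad\text{for }|x|\le p/2,\ y\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T\to\infty$. Center the picture at points $(x_T,y_T)$, and divide the data by $A_j(y_T)$.

Suppose first that $y_T$ is bounded below. The data then have a common growth bound, since $0\le A_j'/A_j\le A'/A$. By \eqref{eq:cauchy}, a subsequence converges to one of the following, up to translation and a positive factor:
\begin{itemize}
\item positive data, whose solution is zero, if $|x_T|\to\infty$ or $y_T-Y_j\to+\infty$;
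\item otherwise, the neck if $y_T$ is bounded, and the cap if $y_T-Y_j$ is bounded;
\item in the remaining case, $V_\kappa$ on a strip of half-width in $(\ell_\kappa,\pi]$, with $\kappa\le\kappa_*$.
\end{itemize}
All these pairs are regular, so stability applies.

In particular, $u_j$ and its support converge to $u_\neck$ and its support on the line $y=0$. By Lemma~\ref{lem:neck}(3), $u_j\le\bar u$ on this line for large $T$. By \eqref{eq:front} and Lemma~\ref{lem:neck}(2), $\bar u$ is a barrier in $\{y<0\}$, because $tA\ge e^{5y/4}/C$ there. Hence $u_j\le\bar u\le u_*$ for $y\le0$.

In the half-strip $|x|<p/2$, $y<0$, the function $\varphi=u_*-u_j$ vanishes on the sides and satisfies
\begin{equation}\label{eq:phi}
(\Delta-1)\varphi=2V\one_{\{u_j=0\}}-2g\one_{\{u_j>0\}}\ge-Ce^{3y},
\end{equation}
with $C$ independent of $T$. Here we used that $|g|\le Ce^{3y}$ on $E_j$, that $V+g\ge0$ a.e.\ on $E_j\cap\{u_j=0\}$, and that $V>0$ off $E_j$. Since $(6/5)^2-1=0.44<\frac12$, the solution of $\psi''+0.44\,\psi=-1$ with $\psi(\pm p/2)=0$ is comparable to $c$. Comparison with $Ce^{6y/5}\psi$ proves \eqref{eq:deficit}.

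Suppose now that $y_T\to-\infty$. By \eqref{eq:deficit}, the rescaled solutions converge to $u_*\one_{\{|x|<p/2\}}$. Its two boundary lines are regular, and $V>0$ near them, so Lemma~\ref{lem:stab} applies again.

By compactness, for large $T$ the pair is regular everywhere. Its free boundary is $C^1$-close to that of the cap within a bounded distance of the height $Y_j$, and consists of two graphs below that.
\end{proof}

\subsection{Opening the tubes at the bottom}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Fix $T$ as in Lemma~\ref{lem:fingers}. Let $u=\sum u_j$, extended periodically. By \eqref{eq:deficit},
\begin{equation}\label{eq:thin}
|c|\le Ce^{y/5}\qquad\text{on }\{u=0,\ y\le0\}.
\end{equation}
Since $g=O(e^{3y})$, we have $v>0$ on this set for $y\le y_1$, if $y_1\ll0$. Hence $u$ is the solution for the regular pair $(v,E)$, where $E=\bigcup E_j\cup\{y\le y_1\}$ and the weight is $1$.

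\emph{Step 1: asymptotics of $\varphi=u_*-u$.} Let $\nu=\sqrt{3/2}<5/4$. We claim that in the $j$th strip
\begin{equation}\label{eq:asym}
\varphi=a_je^{\nu y}|c|+o(e^{5y/4})\quad\text{as }y\to-\infty,\qquad a_j>0,
\end{equation}
where the error is measured in $H^1$ of rectangles of unit height.

By \eqref{eq:thin}, the term $2V\one_{\{u_j=0\}}$ in \eqref{eq:phi} is $O(e^y)$ and is supported within $O(e^{y/5})$ of the sides. An $H_0^1$ function of unit norm is at most $s^{1/2}$ at distance $s$ from an endpoint. So on each cross-section, $(\Delta-1)\varphi$ has $H^{-1}$ norm $O(e^ye^{3y/10})=O(e^{1.3y})$.

Expand $\varphi$ in the Dirichlet eigenfunctions of the cross-section. The corresponding exponents of $\Delta-1$ are $\pm\sqrt{1+l^2/2}$, $l\ge1$. The first coefficient is bounded and satisfies $\varphi_1''-\nu^2\varphi_1=O(e^{1.3y})$. It therefore equals $a_je^{\nu y}+O(e^{1.3y})$ in $C^1$. All other exponents have modulus at least $\sqrt3$. The weighted energy estimate then bounds the rest of $\varphi$ by $O(e^{1.29y})$ in $H^1$. Finally, $u_j\le\bar u$ gives $\varphi\ge e^{5y/4}/C$ in the middle of the strip, which forces $a_j>0$.

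\emph{Step 2: shortening the period.} For $\tau>1$ close to $1$, replace the frequency $\xi$ of each mode of $v$ by $\tau\xi$, and adjust its exponent accordingly. This gives
\[
v^\tau=-e^{\mu y}\cos(\sqrt2\tau x)+g^\tau,\qquad\mu=\sqrt{2\tau^2-1}>1,
\]
where $g^\tau$ and $\nabla g^\tau$ are $O(e^{3y})$ for $y\le0$, uniformly in $\tau$. Let $E^\tau=\{(\tau x,y)\in E\}$. Let $u^\tau$ be the solution with weight $1$, and $w^\tau=u^\tau+v^\tau$. As $\tau\to1$, we have $u^\tau\to u$ in $C^1_{\mathrm{loc}}$. We will choose $y_0\ll y_1$ first, and then $\tau$.

On the line $y=y_0+2$ we have $w=e^y-\varphi+g\ge\frac34e^y$. By \eqref{eq:w} and the maximum principle,
\begin{equation}\label{eq:wlow}
w^\tau\ge e^y/2\qquad\text{for }y\le y_0+2 .
\end{equation}
Thus $v^\tau>0$ on the zero set of $u^\tau$ in this region. Since $\mu>1$, we also get $u^\tau>0$ for $y\ll0$.

\emph{Step 3: monotonicity.} Put
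\[
a(y)=\varepsilon e^{(\nu-1)y_0}e^{y-y_0},\qquad\zeta^\tau=u^\tau_y-\mu u^\tau+au^\tau .
\]
Here $\varepsilon>0$ is independent of $y_0$, and so small that $2ae^y\le(\nu-1)a_je^{\nu y}$ for all $j$ and $|y-y_0|\le2$. On $\{u^\tau>0,\ y<y_0+2\}$, a direct computation gives
\[
\Delta\zeta^\tau=(1+2a)\zeta^\tau+2(g^\tau_y-\mu g^\tau)+2aw^\tau+a(2\mu-1-2a)u^\tau .
\]
For $y_0\ll0$ we have $a\le\frac12$ and $e^{3y}\ll ae^y$ in this region. By \eqref{eq:wlow},
\begin{equation}\label{eq:zeta}
\Delta\zeta^\tau\ge(1+2a)\zeta^\tau+ae^y/2 .
\end{equation}

For $\tau=1$ we have $\zeta^1=-(\varphi_y-\varphi)+au$ and $u\le2e^y|c|$. By \eqref{eq:asym} and the choice of $\varepsilon$, the $L^2$ norm of $\zeta^1_+$ over one period of the band $|y-y_0|\le2$ is $o(e^{5y_0/4})$. On the same band, $ae^y\ge e^{\nu y_0}/C$. Since $\nu<5/4$, Lemma~\ref{lem:M}(1) applies to $\zeta^\tau$ once $y_0\ll0$ and $\tau$ is close to $1$. It gives $\zeta^\tau\le0$ on the line $y=y_0$. By \eqref{eq:zeta} and the maximum principle, $\zeta^\tau\le0$ for all $y\le y_0$.

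\emph{Step 4: regularity and topology.} By Lemma~\ref{lem:M}(2), all free boundary points with $y\le y_0$ are regular. For $y\ge y_0$, stability shows that $(v^\tau,E^\tau)$ is regular. It also shows that in this part of the cylinder $\{u^\tau>0\}$ consists of $N$ disjoint regions, each bounded by one arc and one segment of the line $y=y_0$.

Below that line we have $u^\tau_y\le\mu u^\tau$. So every zero of $u^\tau$ is joined to the line by a vertical segment of zeros, and every other point is joined to $y=-\infty$ by a vertical ray in $\{u^\tau>0\}$. Hence $\{u^\tau>0\}$ and its complement are both connected in the cylinder. Their common boundary is a compact smooth curve, which must therefore be connected. The pair $(v^\tau,E^\tau)$ has all the required properties.
\end{proof}

\section{Proof of Theorem 1: Conclusion}\label{sec:conclusion}

Let $(v,E)$ be the pair from Proposition~\ref{prop:model}, with period $P$ and solution $u$. In this section $y(z)$ is the signed distance to $\partial(k\Omega)$, negative inside, and $x$ is arc length along this curve. Choose $\tau=1+O(1/k)$ so that $\tau k|\partial\Omega|\in P\Z$. Fix $Y>0$ with $E\subset\{y<Y-2\}$, and put $\Omega'=\{z:y(z)<Y\}$.

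\begin{lemma}\label{lem:bend}
There are Helmholtz solutions $v_k$ on $\Omega'$ and an exponent $\mu_0>1$ such that
\[
|v_k|\le Ce^{\mu_0y}+Ck^{-1}e^y ,
\]
and $v_k-v(\tau x,y)\to0$ in $C^1$ on every band $-K\le y\le Y-1$.
\end{lemma}

\begin{proof}
Let $H(x/k)$ be the curvature of $\partial\Omega$. In a collar of width comparable to $k$,
\[
\Delta=\partial_x^2+\partial_y^2+k^{-1}H(\partial_y-2y\partial_x^2),
\]
up to an operator with coefficients $O(k^{-2}(1+y^2))$. For each mode of $v$, let $\xi$ be $\tau$ times its frequency and let $\mu=\sqrt{\xi^2-1}$. Replace the corresponding complex exponential by
\[
e^{i\xi x+\mu y}\big(1+k^{-1}H(x/k)\,\Pi(y)\big),
\]
where $\Pi$ is the quadratic polynomial with $\Pi''+2\mu\Pi'=-\mu-2\xi^2y$ and $\Pi(0)=0$. Sum over the modes, take the real part, and cut off at a depth comparable to $k$. We obtain a function $\tilde v$ on $\Omega'$ with
\[
\tilde v=O(e^{\mu_0y}),\qquad F:=(\Delta+1)\tilde v=O(k^{-2}e^{\mu_0y}),
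\]
for some $\mu_0>1$. The level curves of $y$ have length $O(k)$, so $\int_{\Omega'}|F|e^{-y}=O(1/k)$.

We remove the error with a fundamental solution of Faddeev's type \cite{Fad}. In Cartesian coordinates $(z_1,z_2)$, and again with $\mu=\sqrt{\xi^2-1}$, let
\[
G(z)=\frac{\one_{\{z_2>0\}}}{\pi}\int_0^{\sqrt2}\cos(\xi z_1)\frac{\sinh\mu z_2}{\mu}\,d\xi-\frac1{2\pi}\int_{\sqrt2}^\infty\cos(\xi z_1)\frac{e^{-\mu|z_2|}}{\mu}\,d\xi .
\]
Then $(\Delta+1)G=\delta_0$, so $G$ is smooth apart from a logarithmic singularity at $0$. The first term is $o(e^{z_2})$ as $|z|\to\infty$, by dominated convergence and the Riemann--Lebesgue lemma. The second is $O(e^{-|z_2|}/|z_2|)$ by direct integration, and $O(e^{-|z_2|}/|z_1|)$ by integration by parts. Hence
\begin{equation}\label{eq:faddeev}
e^{-z_2}G(z)\to0\qquad\text{as }|z|\to\infty .
\end{equation}
Let $G_e$ be the rotated copy of $G$ in which the unit vector $e$ replaces $(0,1)$. Define
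\[
\mathcal GF(z)=\int_{\Omega'}G_{\nabla y(z')}(z-z')F(z')\,dz' ,
\]
so that $(\Delta+1)\mathcal GF=F$ in $\Omega'$. Since $\Omega$ is convex, the function $y$ is convex, and
\[
\nabla y(z')\cdot(z-z')\le y(z)-y(z').
\]
It follows that
\[
|\mathcal GF|\le Ce^y\Big(\int_{\Omega'}|F|e^{-y}+\sup_{\Omega'}|F|e^{-y}\Big)\le Ck^{-1}e^y .
\]
We take $v_k=\tilde v-\mathcal GF$. The gradients converge by interior estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_k=v_k$ at the points of the collar with $(\tau x,y)\in E$ and at all deeper points. Let $f_k=1$ elsewhere, and put $u_k=\U[f_k]$. The data are uniformly bounded. Seen from any sequence of boundary points with $\tau x\in P\Z$, they converge to the data of the periodic model.

Fix $K$ large. By stability, for large $k$ the free boundary of $u_k$ in $\{-K\le y\le Y\}$ is a single analytic closed curve. In the coordinates $(\tau x,y)$ it is $C^1$-close to the model curve. Moreover, $f_k=v_k$ near the support of $u_k$ in this band. Beyond the band, $u_k=0$ by the maximum principle.

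It remains to exclude zeros in $\{y<-K\}$. By Proposition~\ref{prop:model}(3), $w_k=u_k+v_k\ge e^y/4$ on the boundary of this region. Inside it, $w_k$ is a supersolution of $\Delta-1$ by \eqref{eq:w}. On the other hand, $e^y$ is a subsolution, because $y$ is convex and $|\nabla y|=1$. Hence $w_k\ge e^y/4$ throughout, and
\[
u_k\ge e^y\Big(\frac14-Ce^{-(\mu_0-1)K}-\frac Ck\Big)>0 .
\]
Thus $\{u_k>0\}$ is an analytic Jordan domain, on which $u_k$ is a positive clamped eigenfunction of frequency $1$. This proves (1) for $D_k=k^{-1}\{u_k>0\}$.

On the cylinder, the model curve is the image of $\{y=0\}$ under a compactly supported ambient isotopy. Lift the resulting diffeomorphism to the coordinates $(\tau x,y)$. Compose it with a $C^1$-small normal displacement taking the model curve to $\partial\{u_k>0\}$. This maps $k\Omega$ onto $\{u_k>0\}$ and is the identity outside a band of bounded width. Its displacement and its bi-Lipschitz constant are bounded independently of $k$. Rescaling gives (2).
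\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose there are nonnegative counterexamples with $\varepsilon\to0$. Extend each by zero, rescale it to frequency $1$, and normalize it so that its maximum is $1$ and is attained at the origin. Under either hypothesis, the rescaled and recentered maps $\Phi$ and their inverses converge locally uniformly to the identity. Along a subsequence, the domains therefore converge to the plane or to a half-plane. After a rotation the limit is $\R\times I$, where $I=\R$ or $I=(y_*,\infty)$.

Caccioppoli's inequality bounds the functions in $H^2$ of every unit disk. They thus subconverge locally uniformly to a function $u$, uniformly locally in $H^2$, with $0\le u\le1=u(0)$. It solves $\Delta^2u=u$ in $\R\times I$ and vanishes elsewhere.

For small $\eta>0$, let $\phi$ be a positive multiple of $1/\cosh(\eta x)$, and put
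\[
U_l(y)=\int_\R u(x,y)\phi^{(l)}(x)\,dx .
\]
Choose the multiple so that $\sup U_0=1$. Then $U_0\in C^1(\R)$ vanishes off $I$, and $|U_2|+|U_4|\le C\eta^2$ because $u\ge0$. On $I$,
\[
(U_0''+2U_2)''=U_0-U_4 .
\]
So on each unit interval in $I$, $U_0''$ is an affine function plus a bounded one. Since $U_0$ is bounded, $|U_0''|\le C$.

Translate so that $U_0(0)\ge\frac12$, and let $\eta\to0$. We obtain a bounded, nonnegative, nonzero solution of $U''''=U$. It is defined either on $\R$, or on a right half-line at whose endpoint it vanishes. Boundedness gives $U=b_1\cos y+b_2\sin y+b_3e^{-y}$, and nonnegativity gives $b_1=b_2=0$. In both cases it follows that $b_3=0$, a contradiction.
\end{proof}

\appendix

\section{Proof of Theorem 3}\label{sec:dim}

On functions of $r=|X|$ and the last coordinate, multiplication by $r^{(d-2)/2}$ conjugates the Laplacian of $\R^d$ to the planar operator $\Delta+Q$, where
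\[
Q=-\frac{(d-2)(d-4)}{4r^2}.
\]
On $\Omega'$, this potential is analytic and $|Q|+|\nabla Q|=O(k^{-2})$. We set $Q=0$ elsewhere and repeat Section~\ref{sec:conclusion} with three changes.

First, $F=(\Delta+Q+1)\tilde v$ obeys the same bound as before. By \eqref{eq:faddeev}, $\mathcal G$ has norm $o(k^2)$ with respect to $\sup_{\Omega'}e^{-y}|\cdot|$. A Neumann series therefore solves $h+\mathcal G(Qh)=\mathcal GF$, with $|h|\le Ck^{-1}e^y$. The function $v_k=\tilde v-h$ satisfies $(\Delta+Q+1)v_k=0$ and the estimates of Lemma~\ref{lem:bend}.

Second, by \eqref{eq:cont}, the map $u\mapsto\U[f_k-Qu/2]$ is a contraction of $L^\infty$. Let $u_k$ be its fixed point. The additional term in the data is $O(k^{-2})$ in $C^1(\Omega')$, and the regularity theorem quoted in Section~\ref{sec:obstacle} covers the equation $\Delta u=(1-Q)u+2v_k$. So the stability argument is unchanged.

Third, $w_k$ is now a supersolution of $\Delta+Q-1$. We compare it with the subsolution $e^{(1+\|Q\|_\infty)y}$, which equals $(1+O(1/k))e^y$ on $\Omega'$.

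As before, $\{u_k>0\}$ is an analytic Jordan domain which, after rescaling, satisfies (2). On it, $(\Delta+Q)^2u_k=u_k$ with clamped boundary conditions. After rescaling, $r^{-(d-2)/2}u_k$ is the required eigenfunction. \qed

\end{document}
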